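\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\tO{\tilde O}

\title{Minimizing the number of $k$-chains in grids and other powers of posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleitman conjectured that a family of prescribed size in the Boolean lattice has the fewest $k$-chains when it is centered, that is, packed around the middle layer. Balogh and Wagner proved this for sizes up to $(1-\eps)2^n$ and large $n$, and Samotij proved it in general. Balogh and Wagner also asked what happens in the grid $[m]^n$, where the exact statement is now known to fail.

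We solve the problem asymptotically for all fixed $m$ and $k$. Every family in $[m]^n$, whatever its size, can be replaced by one that is centered with respect to a \emph{weighted} rank, has no more $k$-chains, and is smaller by at most $o(1)$ of the middle layer. A version of this holds in powers of any finite poset. For almost all sizes in $[m]^n$ we determine the minimum number of $k$-chains up to a factor $1+o(1)$. Ordinary centered families attain this value when $m=3$, but for $m\geq4$ they miss it by a factor $e^{\Theta(\sqrt n)}$ or more.
\end{abstract}

\section{Introduction}

Let $P$ be a finite poset with $p$ elements that is not an antichain, and order $P^n$ coordinatewise. For $k\geq2$ and $\F\subseteq P^n$, let $c_k(\F)$ count the chains $x^1<\dots<x^k$ in $\F$, and let $c_k(P^n,M)$ be the minimum of $c_k(\F)$ subject to $|\F|=M$. The main examples are the grids $[m]^n$. There we write $\Sigma_d$ for the total size of the $d$ middle layers, and call a family \emph{centered} if it fills the layers from the middle outwards, the upper one first in case of a tie.

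By theorems of Sperner~\cite{sperner} and Erd\H{o}s~\cite{erdos}, $c_k([2]^n,M)$ vanishes exactly when $M\leq\Sigma_{k-1}$. Kleitman~\cite{kleitman} showed that centered families are optimal for $k=2$ and predicted that they are optimal for every $k$. Dove--Griggs--Kang--Sereni~\cite{dgks} and Das--Gan--Sudakov~\cite{dgs} treated the first layers beyond the threshold. Balogh and Wagner~\cite{bw} treated all $M\leq(1-\eps)2^n$ for $n\geq n_0(k,\eps)$, and Samotij then removed all restrictions.

\begin{thm}[Samotij~\cite{samotij}]\label{sam}
For all $n$, $k$ and $M$, centered families of size $M$ attain $c_k([2]^n,M)$.
\end{thm}

Samotij's method applies to certain posets whose automorphisms act transitively on maximal chains. Grids with $m\geq3$ are not of this kind. Balogh and Wagner posed the problem of finding their optimal families and proposed the following answer, as did Noel--Scott--Sudakov~\cite{nss} for $k=2$.

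\begin{conj}[Balogh--Wagner~\cite{bw}]\label{conj}
If $n$ is large in terms of $m$, then $c_k([m]^n,M)$ is attained by a centered family.
\end{conj}

Balogh--Pet\v{r}\'{\i}\v{c}kov\'a--Wagner~\cite{bpw} disproved this for $k=2$ and every $m\geq3$. Allowing two partial layers, they confirmed it for $k=2$, $m=3$ and $M\leq(1-\eps)\Sigma_3$. Their counterexamples are small modifications of centered families, so they do not tell us whether centered families are nearly optimal, or what should take their place. Lower bounds for $k=2$ appear in~\cite{nss,pz,frt}. The one in~\cite{nss} is asymptotically sharp for $m=3$ and $M$ slightly above $\Sigma_1$.

We show that Kleitman's principle survives asymptotically if the rank function is allowed to change. Let $V=\{w\in\mathbb R^P:\sum_aw_a=0\}$, with the Euclidean norm. A \emph{weight} is a unit vector $w\in V$ with $w_a<w_b$ whenever $a<b$. Put $w(x)=\sum_iw_{x_i}$. A family $\G$ is \emph{$w$-centered} if $|w(x)|\leq|w(x')|$ for all $x\in\G$ and $x'\notin\G$, with $w(x)\geq w(x')$ in case of equality. In a grid, the equally spaced weight gives the centered families. Set
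$$\nu=n/p,\qquad N=p^n/\sqrt{2\pi\nu}.$$
The middle layer of a grid has size $\Theta(N)$. In all our results $P$ and $k$ are fixed and $n\to\infty$.

\begin{thm}\label{main}
For every $\F\subseteq P^n$ there are a weight $w$ and a $w$-centered family $\G$ with
$$c_k(\G)\leq c_k(\F)\qquad\text{and}\qquad|\G|\geq|\F|-O(N).$$
If $P=[m]$, the error term is $o(N)$, uniformly over all $\F$. For arbitrary $P$ it is $o(N)$ when $|\F|\leq p^n/\log n$.
\end{thm}

Both the weight and the number of chains come from a convex program in $p$ variables. A \emph{move} is a pair $(a,b)$ with $a<b$ in $P$. A \emph{step} is a nonempty multiset of moves, and a \emph{shape} is a list $s=(s_1,\dots,s_{k-1})$ of steps. A $k$-chain has shape $s$ if $s_j$ records the coordinate changes from $x^j$ to $x^{j+1}$. Let $s_{j,e}$ be the multiplicity of the move $e$ in $s_j$. Let $h(s)$ be the total number of moves in $s$, and let $w(s)$ be the sum of $w_b-w_a$ over these moves. Define
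\begin{gather*}
\kappa(s)=\frac{\nu^{h(s)}}{\prod_{j,e}s_{j,e}!},\qquad \Lambda(r,w)=\sum_s\kappa(s)\,(r-w(s))_+,\\
\Lambda(r)=\min_{w\in V,\,|w|\leq1}\Lambda(r,w),\qquad S(r)=N\int_{-r/2}^{r/2}e^{-u^2/2\nu}\,du.
\end{gather*}
Finally, let $g$ be the maximum of $\min_{a<b}(w_b-w_a)$ over all weights. Let $w^*$ attain it, and put $r_0=(k-1)g$.

\begin{thm}\label{formula}
There are $c,C>0$ such that the following holds for large $n$. Let $r_0+1/\nu\leq r\leq2\sqrt{n\log n}$, let $w$ attain $\Lambda(r)$, and put $K=\exp\big(n^{-c}+Cr\sqrt{\log n/n}\big)$. Then $w$ is a weight, and
\begin{enumerate}[(i)]
\item every $\F\subseteq P^n$ with $|\F|\geq S(r)+n^{-c}N$ has $c_k(\F)\geq N\Lambda(r)/K$;
\item every $w$-centered $\G$ with $|\G|\leq S(r)-n^{-c}N$ has $c_k(\G)\leq KN\Lambda(r)$.
\end{enumerate}
\end{thm}

Here $K=1+o(1)$ for sizes up to $p^n/\log n$. In grids we can also remove the factor $K$ for families of positive density. For $m=3$ this gives an asymptotic form of Conjecture~\ref{conj}.

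\begin{thm}\label{three}
Fix $\eps>0$. Suppose that $M\leq(1-\eps)3^n$ and $M=\Sigma_d+\delta(\Sigma_{d+1}-\Sigma_d)$ with $\eps\leq\delta\leq1$. Then some centered family $\G\subseteq[3]^n$ of size $M$ has $c_k(\G)=(1+o(1))c_k([3]^n,M)$.
\end{thm}

For larger $m$ even the asymptotic form is false. Put $q_a=6a(m-a)/(m^3-m)$ for $a\in[m-1]$. These numbers sum to $1$, and their entropy $H_m=-\sum q_a\log q_a$ is less than $\log(m-1)$ exactly when $m\geq4$.

\begin{thm}\label{four}
Fix $m\geq4$ and $\eps>0$. Let $m^n/\log n\leq M\leq(1-\eps)m^n$, and define $r,d$ by $M=S(r)$ and $\Sigma_d<M\leq\Sigma_{d+1}$.
\begin{enumerate}[(a)]
\item We have $c_k([m]^n,M)=\Theta(N\Lambda(r))$. Moreover
$$c_k([m]^n,M)=(1+o(1))\exp\left(-\Big(\frac18+\frac{m^2-4}{20(k-1)}\Big)\frac{r^2}{\nu}\right)N\Lambda(r)$$
for all such $M$ if $m\geq6$, and for all but $o(m^n)$ of them if $m\in\{4,5\}$.
\item With $X=m^n((k-1)\nu)^d/d!$ we have $c_k([m]^n,M)=e^{(H_m+o(1))d}X$. Every centered family of size $M$ has at least $(m-1-o(1))^dX$ chains of length $k$.
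\end{enumerate}
\end{thm}

The proofs rest on duality. In Section~\ref{sec:weight} the optimality condition for $w$ yields a random shape whose mean displacement is parallel to $w$. Section~\ref{sec:upper} counts chains in $w$-centered families. In Section~\ref{sec:lower} we concatenate random shapes into long chains that cover $P^n$ and use no $k$-chain too often, which gives the lower bound. Section~\ref{sec:grids} sharpens both bounds for grids.

Several ideas are borrowed. Weighted ranks underlie the work of Alekseev and Engel on the width of $P^n$ (see~\cite{alekseev,engel}), where the relevant weight is $w^*$. Harper~\cite{harper} used Gaussian approximation in a Sperner problem. Averaging over random chains goes back to Lubell~\cite{lubell} and is the method of~\cite{dgs,nss,samotij}. Sorting chains by their steps, and exploiting the polynomial gain from lengthening a step, follows~\cite{dgs,bw}.

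\section{Set-up}

\textbf{Notation.} The letters $c,C$ denote positive constants that may change from line to line. Constants depend only on $P$, $k$ and, where it occurs, $\eps$. The symbol $\tO$ hides powers of $\log n$, and \emph{negligible} means $n^{-\omega(1)}$.

The \emph{type} of $x\in P^n$ is the vector $\xi(x)\in V$ with $\xi_a(x)=|\{i:x_i=a\}|-\nu$. Write $w(\xi)=\langle w,\xi\rangle$, so that $w(x)=w(\xi(x))$. Write $\xi^\perp$ for the orthogonal projection of $\xi$ to $V_0=\{\zeta\in V:w(\zeta)=0\}$. Types lie in a coset $\Gamma$ of the lattice $V\cap\mathbb Z^P$, which has covolume $\sqrt p$. By Stirling's formula, if $|\xi|=\tO(\sqrt n)$ then the number of points of type $\xi$ is
\begin{equation}\label{stirling}
T(\xi)=\big(1+\tO(n^{-1/2})\big)Ae^{-|\xi|^2/2\nu},\qquad A=p^n\sqrt p\,(2\pi\nu)^{-(p-1)/2}.
\end{equation}

Let $\partial s\in V\cap\mathbb Z^P$ be the change of type caused by a collection $s$ of moves. Let $o_a(s)$ count those of its moves that start at $a$. The number of chains of shape $s$ with bottom $x$ is
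\begin{equation}\label{deg}
\deg(x,s)=\kappa(s)\prod_{j=1}^{k-1}\prod_{a\in P}\prod_{0\leq i<o_a(s_j)}\Big(1+\frac{\xi^j_a-i}{\nu}\Big),\qquad \xi^j=\xi(x)+\partial s_1+\dots+\partial s_{j-1}.
\end{equation}
Call $x$ and its type \emph{typical} if $|\xi(x)|\leq R=C_1\sqrt{n\log n}$, where $C_1$ is a large constant. All shapes whose chains we count have $h(s)=O(\sqrt{n\log n})$, with a constant independent of $C_1$. For these, \eqref{deg} gives
\begin{equation}\label{crude}
\deg(x,s)=\kappa(s)e^{O(h(s)R/n)}\qquad\text{for typical }x.
\end{equation}
It also gives $\deg(x,s)\leq\kappa(s)\exp(h(s)(|\xi(x)|+h(s))/\nu)$ for all $x$. Hence, by Hoeffding's inequality,
\begin{equation}\label{atyp}
\sum_x\deg(x,s)\leq n^{O(1)}p^n\kappa(s),\qquad\sum_{x\text{ atypical}}\deg(x,s)\leq n^{-C}p^n\kappa(s),
\end{equation}
and at most $n^{-C}p^n$ points are atypical. Here $C$ can be made as large as we wish by the choice of $C_1$. The same bounds hold when chains are counted by their top.

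The distribution of $w(x)$ depends on arithmetic properties of $w$, so we smooth it. Let $Z$ be Gaussian with mean $0$ and variance $\log^2n$. For an interval $I$ put $b_I(u)=\Pr(u+Z\in I)$. Define $\rho_w$ by $\sum_xb_I(w(x))=\int_I\rho_w$.

\begin{lemma}\label{edge}
Uniformly over unit vectors $w\in V$ and real $t$,
$$\rho_w(t\sqrt\nu)=Ne^{-t^2/2}\Big(1+\frac{\sum_aw_a^3}{6\sqrt\nu}(t^3-3t)\Big)+\tO(N/n).$$
In particular $\int_{-r/2}^{r/2}\rho_w=S(r)+\tO(N/\sqrt n)$ for $r=\tO(\sqrt n)$. Also, an interval of length $l\geq1$ contains $w(x)$ for $\tO(lN)$ points $x$.
\end{lemma}
\begin{proof}
The Fourier transform of $\rho_w/p^n$ is $(p^{-1}\sum_ae^{izw_a})^ne^{-z^2\log^2n/2}$. Its absolute value has negligible integral over $|z|\geq\log n/\sqrt n$: use the first factor when $|z|$ is below a small constant, and the second otherwise. On the remaining range the transform equals $e^{-\nu z^2/2}\big(1-\frac i6\nu z^3\sum_aw_a^3+\tO(1/n)\big)$. Now apply Fourier inversion.
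\end{proof}

No smoothing is needed if the length of the interval comes from a suitable lattice vector.

\begin{lemma}\label{strip}
Let $w\in V$ be a unit vector. Let $v\in V\cap\mathbb Z^P$ satisfy $0<l=w(v)=O(R)$ and $|v^\perp|=\tO(n^{1/4})$. Let $I=(a,a+l]$, where $l\,|a+l/2|=\tO(n^{3/4})$. Then
$$|\{x:w(x)\in I\}|=\int_I\rho_w+\tO(n^{-1/4}N).$$
\end{lemma}
\begin{proof}
Translating $I$ by $u\in[0,\log^2n]$ changes the left side by the sum of $T(\xi+v)-T(\xi)$ over $a<w(\xi)\leq a+u$. The terms with $|\xi|>\sqrt n\log n$ contribute a negligible multiple of $N$. For the others $\langle\xi+v/2,v\rangle=\tO(n^{3/4})$, so $T(\xi+v)/T(\xi)=1+\tO(n^{-1/4})$ by \eqref{stirling}. By Lemma~\ref{edge} the total change is $\tO(n^{-1/4}N)$. Negative $u$ is handled in the same way, and averaging over $u=-Z$ proves the claim.
\end{proof}

\section{Properties of the optimal weight}\label{sec:weight}

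Let $r$ and $w$ be as in Theorem~\ref{formula}, and write $\Lambda=\Lambda(r)$. Some move $e$ has $w(e)\leq g$, and the shape made of $k-1$ copies of $e$ shows that $\Lambda\geq1$. We often use the following observation, valid when $h(s)=O(R)$:
\begin{equation}\label{add}
\text{adding a move raises $w(s)$ by less than $2$ and multiplies $\kappa(s)$ by a factor in $[n^{0.4},n]$.}
\end{equation}

\begin{lemma}\label{dual}
The vector $w$ is a weight, and every move $e$ has $w(e)\geq c$ and $w(e)\geq g-O(1/r+1/\log n)$. There are $\lambda>0$ and a probability distribution $\mu(s)=\phi(s)\kappa(s)/\lambda$ on shapes such that
\begin{enumerate}[(i)]
\item $0\leq\phi\leq1$, with $\phi(s)=1$ if $w(s)<r$ and $\phi(s)=0$ if $w(s)>r$;
\item $\phi(s)$ depends only on the multiset $s_1+\dots+s_{k-1}$;
\item $\E_\mu\partial s=(r-\Lambda/\lambda)w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h=\lfloor r/g\rfloor$. Shapes with $w^*(s)<r$ have at most $h$ moves, so $\Lambda\leq\Lambda(r,w^*)\leq e^{O(r)}\nu^h/h!$. Let $h'=h+1+\lceil Cr/\log n\rceil$ with $C$ large. A shape made of $h'$ copies of $e$ has $\kappa\geq\nu^{h'}/h'!\geq n^{0.4}\Lambda$. Therefore $r-h'w(e)\leq n^{-0.4}$, which gives both bounds on $w(e)$.

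It follows that near $w$ the function $\Lambda(r,\cdot)$ is a finite sum of convex functions. Its subgradients at $w$ are the vectors $-\sum_s\phi(s)\kappa(s)\partial s$ with $\phi$ as in (i). By minimality, some such $\phi$ satisfies $\sum_s\phi(s)\kappa(s)\partial s=\alpha w$, where $\alpha\geq0$, and $\alpha=0$ unless $|w|=1$. The left side has positive inner product with $w$, so $|w|=1$.

Averaging $\phi$, with weights $\kappa$, over shapes with the same $s_1+\dots+s_{k-1}$ gives (ii). Put $\lambda=\sum\phi\kappa$. Then $\E_\mu(r-w(s))=\Lambda/\lambda$, and (iii) follows.
\end{proof}

Regard shapes as vectors $(s_{j,e})$ and put $\bar s=\E_\mu s$. Let $s^*$ maximize $\kappa$ among shapes with $w(s)\leq r$. Call a shape \emph{usual} if $|w(s)-r|\leq2\log^2n$ and $|s-\bar s|\leq\sqrt r\log^4n$.

\begin{lemma}\label{props}
For all integers $j\geq0$ and reals $u\geq0$ the following hold.
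\begin{enumerate}[(a)]
\item $\mu(w(s)<r-2j)\leq n^{-0.4j}$, and $c\Lambda\leq\lambda\leq n^C\Lambda$.
\item $\Lambda(r-2j)\leq n^{-0.4j}\Lambda$, and $\Lambda(r+u)\geq(1+cu)\Lambda$.
\item The sum of $\kappa(s)/\Lambda$ over unusual shapes with $w(s)\leq r+2\log^2n$ is negligible. Moreover $|s^*-\bar s|=\tO(\sqrt r)$ and $n^{-C}\leq\kappa(s^*)/\Lambda\leq n^C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding $j$ copies of a fixed move to $s_1$ is injective, so \eqref{add} gives the first claims of (a) and (b). Hence $\Lambda/\lambda=\E_\mu(r-w(s))=O(1)$. For any $w'\in V$ with $|w'|\leq1$, Lemma~\ref{dual}(iii) gives
$$\Lambda(r+u,w')\geq\lambda\,\E_\mu(r+u-w'(s))\geq\Lambda+u\lambda.$$
This completes (b).

Next let $s$ be a list of $k-1$ possibly empty multisets of moves with $w(s)\leq r+u$, where $0\leq u\leq\log^2n$. We claim that $\kappa(s)\leq n^{O(1+u)}\Lambda$. If $h(s)\leq C(1+u)$, this follows from $\Lambda\geq1$. Otherwise delete $\lceil C(1+u)\rceil$ moves and add one move to each multiset. The result is a shape $s'$ with $w(s')\leq r-1$, so $\kappa(s')\leq\Lambda$, and \eqref{add} proves the claim. Only $n^{O(1)}$ shapes have $w(s)\leq r+2\log^2n$, so the rest of (a) and the bounds on $\kappa(s^*)$ follow.

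For integers $0\leq a\leq b$, put $l=\lfloor(a+b)/2\rfloor$ and $i=l-a$. If $l>0$ then $a!\,b!/l!^2\geq(1+i/l)^i\geq e^{i^2/2l}$. Apply this to the entries of $s$ and $s^*$, where $w(s)\leq r+2\log^2n$, and apply the claim to $\lfloor(s+s^*)/2\rfloor$. We obtain
$$\kappa(s)\leq\Lambda\exp\Big(O(\log^3n)-\frac{c\,|s-s^*|^2}{r+\log^2n}\Big).$$
So shapes with $|s-s^*|\geq\sqrt r\log^3n$ contribute negligibly, and $|\bar s-s^*|\leq2\sqrt r\log^3n$. Together with (a) this gives (c).
\end{proof}

\section{Chains in $w$-centered families}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{formula}(ii)]
Take $c<1/4$ and let $a=\max_{x\in\G}|w(x)|$. By Lemma~\ref{edge}, more than $|\G|$ points have $|w(x)|\leq r/2+\log^2n$, so $a\leq r/2+\log^2n$. Thus every shape occurring in $\G$ has $w(s)\leq r+2\log^2n$. By Lemma~\ref{props}(c) and \eqref{atyp}, the unusual shapes account for a negligible multiple of $N\Lambda$ chains.

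Fix a usual shape $s$ that occurs, and put $l=w(s)\leq2a$. The family $\G$ either contains $\{x:-a<w(x)\leq a\}$ or is contained in it. In the first case, $\B=\{x:a-l<w(x)\leq a\}$ is a subfamily of $\G$ that contains no bottom of a chain of shape $s$ in $\G$. In the second case $l<2a$, and $\B=\{x:-a<w(x)\leq l-a\}$ is a subfamily of $\G$ that contains no top of such a chain.

Since $|a-l/2|=\tO(1)$, Lemma~\ref{strip} with $v=\partial s$ gives $|\B|=S(l)+\tO(n^{-1/4}N)$. The number of possible bottoms, respectively tops, is therefore at most
$$|\G|-|\B|\leq(S(r)-S(l))_+\leq N(r-w(s))_+.$$
In particular $w(s)<r$, so $h(s)=O(r)$. Now sum over $s$. By \eqref{crude}, typical endpoints give at most $e^{O(rR/n)}N\Lambda$ chains. By \eqref{atyp} and Lemma~\ref{props}(a), atypical ones give at most $n^{-C}p^n\lambda\leq N\Lambda/n$.
\end{proof}

\section{Chains in arbitrary families}\label{sec:lower}

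\subsection{A weighted inequality}

We prove more than Theorem~\ref{formula}(i) requires, in preparation for Section~\ref{sec:grids}. Say that $r$ is \emph{large} if $r>n^{0.3}$. A distribution $\mu'$ on shapes is \emph{admissible} if
\begin{itemize}
\item it is invariant under permuting the steps;
\item its shapes have $w(s)=r+\tO(1)$ and $|s-\bar s|=\tO(\sqrt r)$;
\item $|\E_{\mu'}(\partial s)^\perp|=\tO(r/\sqrt n)$.
\end{itemize}
Let $\mu^\circ$ be $\mu$ conditioned on the usual shapes. It is admissible by Lemmas~\ref{dual} and~\ref{props}.

If $r$ is not large, let $\mu'=\mu^\circ$ and $\psi\equiv1$. If $r$ is large, let $\mu'$ be any admissible distribution, and let $\psi:V_0\to(0,1]$ be either $1$ or
\begin{equation}\label{psi}
\psi_y(\zeta)=\exp\big(-\tfrac12(\ell(\zeta)-y)^2\log^2n\big),
\end{equation}
where $\ell$ is a linear form of norm $O(n^{-1/2})$ and $|y|\leq\log n$. Write $\psi(x)=\psi(\xi(x)^\perp)$. Let $\bar\psi$ be the mean of $\psi$ under the centered Gaussian measure on $V_0$ with covariance $\nu I$. Put
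$$N'=Ne^{-r^2/8\nu},\qquad b(x)=b_{[-r/2,r/2]}(w(x)),\qquad\tau(x)=e^{-r(2w(x)+r)/4\nu}.$$

\begin{prop}\label{key}
If $|\F|=O(rN)$, then
\begin{align*}
\sum_{x\in\F}\psi(x)\leq{}&\sum_{x\in P^n}\psi(x)b(x)-N'\bar\psi\,\E_{\mu'}(r-w(s))+O(n^{-c}N)\\
&+\sum_{\C}\psi(x)\left((1+n^{-c})\frac{\tau(x)\mu'(s)}{\deg(x,s)}+\frac{n^{-c}}{\lambda}\right).
\end{align*}
The last sum is over $k$-chains $\C$ of typical points of $\F$, with $x$ the bottom and $s$ the shape of $\C$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{formula}(i)]
Take $c$ smaller than in the proposition, and pass to a subfamily of size $\lceil S(r)+n^{-c}N\rceil$. Apply the proposition with $\psi\equiv1$ and $\mu'=\mu^\circ$. By Lemmas~\ref{edge} and~\ref{dual} and by \eqref{crude},
$$N'\Lambda/\lambda\leq(1+n^{-c})e^{O(rR/n)}c_k(\F)/\lambda.$$
Since $N'=Ne^{-O(rR/n)}$, the result follows.
\end{proof}

The rest of this section proves Proposition~\ref{key}.

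\subsection{A random sequence of steps}

Let $J=\lceil n^{1/20}\rceil$ if $r\leq n^{1/20}$, and $J=1$ otherwise. Thus $rJ\geq cn^{1/20}$. Draw $J$ independent shapes from $\mu'$, and turn each into a \emph{block} by repeating its list of steps $J^2$ times. Concatenate the blocks and extend the result periodically, with period $Q=(k-1)J^3$. Then shift the indices by a uniformly random element of $[Q]$. This gives a stationary sequence $\sigma=(\sigma_i)_{i\in\mathbb Z}$ of steps. The block boundaries are part of its data. When $J=1$ we regard the whole sequence as one block.

Call $\sigma$ \emph{regular} if $\sigma_1,\dots,\sigma_k$ lie in one block and the number $H$ of moves in these steps satisfies $(2H/\nu)^H\leq n^{-0.1}/\lambda$.

\begin{lemma}\label{regular}
The sequence $\sigma$ is regular with probability $1-O(n^{-c}/r)$.
\end{lemma}
\begin{proof}
If $J>1$, the first condition fails with probability $O(J^{-2})=O(n^{-1/20}/r)$. Given that it holds, $s=(\sigma_1,\dots,\sigma_{k-1})$ has law $\mu'$, and $H=h+h_1$ with $h=h(s)$ and $h_1=h(s_1)$. Suppose that $\kappa(s)\geq\lambda n^{-0.1}e^{-Cr}$. Since $\kappa(s)\leq e^{O(r)}(\nu/h)^h$ and $H\leq2h=O(r)$, there is a constant $C'$ with
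$$\lambda(2H/\nu)^H\leq e^{C'r}n^{0.1-0.4h_1}.$$
This is at most $n^{-0.1}$ provided that $h_1\geq5C'r/\log n$.

If $r$ is large, both suppositions always hold, because $|s-s^*|=\tO(\sqrt r)$ and the steps of $\bar s$ are equal. Otherwise $\mu'=\mu^\circ$ is supported on $e^{O(r)}$ shapes, so for large $C$ the first fails with probability $O(n^{-0.1}/r)$. The second is automatic if $r\leq\log n/(5C')$.

For greater $r$, Lemma~\ref{props}(a) gives $h\geq r/3$ with probability $1-e^{-\Omega(r)}$. Under $\mu$, given $h$, the moves are distributed among the steps uniformly and independently, conditioned on no step being empty, by Lemma~\ref{dual}(ii). So Chernoff's bound gives $h_1\geq r/(6k)$ with probability $1-e^{-\Omega(r)}=1-O(n^{-c}/r)$.
\end{proof}

Let $U_i=\partial\sigma_1+\dots+\partial\sigma_i$ and $v=U_Q$. Let
$$\Pi\xi=\xi^\perp-w(\xi)\frac{v^\perp}{w(v)}$$
be the projection to $V_0$ along $v$. It has bounded norm, as $w(e)\geq c$ for all moves. Put $\bar U=Q^{-1}\sum_{i=1}^Q\Pi U_i$. Then $|\bar U|=\tO(n^{1/4})$. Indeed, for $J>1$ we have $Qr=O(n^{1/5})$, and for $J=1$ each $\partial\sigma_i$ is within $\tO(\sqrt r)$ of $v/(k-1)$.

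We have $\E w(v)=J^3\E_{\mu'}w(s)=\Theta(J^3r)$. By Hoeffding's inequality, outside a shift-invariant event of negligible probability,
$$w(v)=\E w(v)+\tO(J^{5/2}),\qquad|v^\perp|=\tO(J^{5/2}\sqrt r).$$
Call the sequences outside this event \emph{good}. For $J=1$ all sequences are good. For good sequences, $v^\perp/w(v)$ has norm $\tO((rJ)^{-1/2})$ and differs from $v^\perp/\E w(v)$ by $\tO(r^{-3/2}/J)$. Therefore
\begin{equation}\label{means}
\big|\E\big(v^\perp/w(v)\mid\text{good}\big)\big|=\tO(n^{-1/2}+r^{-3/2}/J),\qquad\E(\bar U\mid\text{good})=0.
\end{equation}
The second identity holds because the $Q$ vectors $\E(\Pi\partial\sigma_i\mid\text{good})$ are equal, by stationarity, and their sum is zero.

\subsection{Covering $P^n$ by chains}

Let $f(\zeta)=e^{-|\zeta|^2/2\nu}\psi(\zeta)$. For every interval $I$ and every $\zeta\in V_0$,
\begin{equation}\label{poisson}
\sum_{\xi\in\Gamma}Af(\Pi\xi+\zeta)\,b_I(w(\xi))=(1\pm n^{-\omega(1)})N\bar\psi\,|I|.
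\end{equation}
To see this, write $b_I$ as an integral over $I$ of Gaussian densities. Each resulting summand is a Gaussian function of $\xi$ with variance $\Omega(\log^2n)$ in every direction. By Poisson summation its sum is its integral divided by $\sqrt p$, up to a negligible relative error. Finally, the map $\xi\mapsto(w(\xi),\Pi\xi)$ preserves volume.

Let $B>0$, to be chosen below. Give each pair $(\xi,\sigma)$, with $\xi\in\Gamma$ and $\sigma$ good, the mass
$$BA\Pr(\sigma)f(\Pi\xi+\bar U).$$
The mass does not change if we replace $\xi$ by $\xi+\partial\sigma_1$ and shift $\sigma$ by one place. An orbit of this operation is a \emph{trajectory}, and its mass is the common mass of its pairs. Along a trajectory the values $b_{(0,w(v)]}(w(\xi))$ sum to $Q$. So by \eqref{poisson} the total mass $\mathfrak M$ of all trajectories satisfies
\begin{equation}\label{mass}
(k-1)\mathfrak M\leq(1+n^{-\omega(1)})BN\bar\psi\,\E_{\mu'}w(s).
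\end{equation}

Cut each trajectory down to the part from its first to its last typical type. All types in this part have norm $O(R)$, because $w(e)\geq c$ for all moves. Lift it to a random chain in $P^n$ as follows. Start from a uniformly random point of the first type, and perform each step on uniformly random suitable coordinates. By symmetry, every point of the lift is uniform in its type. For typical $x$, define $t(x)$ so that $\psi(x)t(x)$ is the expected mass of the lifts through $x$.

Fix a typical $x$ of type $\xi$, and let $u=w(x)$. Then $\Pi\xi+\bar U=\xi^\perp+W$, where $W=\bar U-uv^\perp/w(v)$ has norm $\tO(n^{1/4}+|u|/\sqrt{rJ})$. The quadratic $\log f$ has gradient $\tO(n^{-1/2})$ at $\xi^\perp$ and Hessian $\tO(1/n)$. Hence
\begin{equation}\label{flat}
f(\xi^\perp+W)=\big(1+\tO(n^{-1/40})\big)f(\xi^\perp).
\end{equation}
Now expand to second order and average over $\sigma$. By \eqref{means} the linear term contributes $\tO(n^{-1/2}+|u|n^{-1/2}r^{-3/2}/J)$. Using \eqref{stirling} and the inequality of arithmetic and geometric means, we get
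\begin{equation}\label{cover}
\log t(x)=\log B+\frac{u^2}{2\nu}+\tO\Big(\frac1{\sqrt n}+\frac1{r^2J}+\frac{u^2}{rJn}\Big).
\end{equation}

\begin{lemma}\label{cost}
For a suitable $B$,
$$(k-1)\mathfrak M+\sum_{x\text{ typical}}\psi(x)(1-t(x))_+\leq\sum_x\psi(x)b(x)-N'\bar\psi\,\E_{\mu'}(r-w(s))+O(n^{-c}N).$$
\end{lemma}
\begin{proof}
\textbf{Case 1:} $r$ is not large. By \eqref{cover}, some $B=1+\tO(n^{-1/2}+r^{-2}J^{-1})$ makes $t\geq1$ at all typical points. By \eqref{mass} the left side is at most $N\E_{\mu'}w(s)+O(n^{-c}N)$. The right side has the same value up to $O(n^{-c}N)$, since $S(r)=Nr+O(Nr^3/n)$ and $N'=N(1+O(r^2/n))$.

\textbf{Case 2:} $r$ is large. Take $B=e^{-r^2/8\nu}$. Then \eqref{cover} becomes
$$\log t(x)=(1+\tO(1/r))\frac{u^2-r^2/4}{2\nu}+\tO(n^{-1/2}).$$
Consider the identity
$$(1-t)_+-b(1-t)=(1-b)(1-t)_++b(t-1)_+.$$
Up to negligible errors, $b=1$ for $|u|\leq r/2-\log^2n$ and $b=0$ for $|u|\geq r/2+\log^2n$. So the right side of the identity is always $\tO(n^{-1/2})$. It is negligible unless $\big||u|-r/2\big|\leq n^{1/4}$, because outside this range $\log t$ has the sign of $|u|-r/2$. By Lemma~\ref{edge}, its sum over typical $x$ is $\tO(n^{-1/4}N)$.

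Next, \eqref{poisson} gives $\sum_{x\text{ typical}}\psi bt=N'\bar\psi r+O(N/n)$. The omitted types have $|u|>r$ or $|\xi^\perp|\geq R/2$, and so lie far in a Gaussian tail. Combining these estimates with \eqref{mass} proves the lemma.
\end{proof}

\subsection{Counting along the chains}

\begin{proof}[Proof of Proposition~\ref{key}]
Give a visit of a lift to a typical point $x\in\F$ the value $\min(1,1/t(x))$. Weighted by mass, the expected total value is $\sum\psi(x)\min(1,t(x))$, summed over typical $x\in\F$. Discard a visit if the sequence of steps, as seen from that visit, is not regular. By \eqref{flat} and Lemma~\ref{regular}, this loses $O(n^{-c}|\F|/r)=O(n^{-c}N)$.

On a single lift, the remaining visits have total value at most
\begin{equation}\label{trace}
k-1+\sum_{\C}(\text{smallest value in }\C),
\end{equation}
where $\C$ runs over the $k$-sets of these visits. Indeed, it is enough to use the $k$-sets that contain the $k-1$ most valuable visits.

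Fix a chain $\C$ of typical points, with bottom $x$, top $x'$ and shape $s$. By \eqref{flat}, the lifts through $x$ that see a given sequence $\sigma$ have expected mass at most $(1+\tO(n^{-1/40}))\psi(x)t(x)\Pr(\sigma)$. There are two ways in which such a lift, with $\sigma$ regular, can contain $\C$.

The first is that the points of $\C$ are consecutive on it. Over the choice of $\sigma$ and the lift, this has probability at most $\mu'(s)/\deg(x,s)$. The smallest value in $\C$ is at most $(t(x)t(x'))^{-1/2}$. By \eqref{cover} and $w(s)=r+\tO(1)$, we have $(t(x)/t(x'))^{1/2}=(1+\tO(n^{-1/20}))\tau(x)$. So this case contributes at most $(1+n^{-c})\psi(x)\tau(x)\mu'(s)/\deg(x,s)$.

The second is that $x'$ is reached after $j\geq k$ steps, containing $H_j=O(R)$ moves in total. Each move picks one of at least $\nu/2$ coordinates uniformly. It must pick one of the at most $H_j$ coordinates where $x$ and $x'$ differ. By regularity, the probability of this case is at most
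$$\sum_{j\geq k}(2H_j/\nu)^{H_j}\leq2n^{-0.1}/\lambda.$$
The smallest value in $\C$ is at most $1/t(x)$, so this case contributes at most $n^{-c}\psi(x)/\lambda$.

Sum \eqref{trace} over all lifts according to their mass. Since $1=\min(1,t)+(1-t)_+$ and there are only $O(N/n)$ atypical points, Lemma~\ref{cost} finishes the proof.
\end{proof}

\section{Grids}\label{sec:grids}

\subsection{Sharper estimates}

Let $P=[m]$ with $m\geq3$, and call the moves $e_a=(a,a+1)$ \emph{short}. Here $g=\sqrt{12/(m^3-m)}$ and $w^*_a=g(a-\frac{m+1}2)$. Indeed, these values satisfy $\sum_aq_a\partial e_a=gw^*$, so every weight $w$ has
\begin{equation}\label{parts}
\sum_aq_aw(e_a)=g\langle w,w^*\rangle\leq g.
\end{equation}
Apply Lemma~\ref{strip} to the displacement of $j=O(\sqrt n)$ short moves, with $e_a$ used $jq_a+O(1)$ times. This gives
\begin{equation}\label{layers}
\Sigma_j=S(gj)+\tO(n^{-1/4}N).
\end{equation}

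The minimizers of $\Lambda(r,\cdot)$ form a convex subset of the unit sphere, so $w$ is unique. The reflection $(a,b)\mapsto(m+1-b,m+1-a)$ of the moves then shows that $w_{m+1-a}=-w_a$. By averaging, we may take $\mu$ invariant under this reflection.

For the rest of this subsection let $r$ be large and $r=O(\sqrt n)$. By Lemma~\ref{dual} and \eqref{parts}, $w=w^*+O(1/\log n)$. Splitting a move $e$ of the $j$th step of $s^*$ into two moves preserves $w(s^*)$ and multiplies $\kappa$ by $\Omega(\nu s^*_{j,e}/r^2)$. So all but $O(1)$ moves of $s^*$ are short. By Lemmas~\ref{dual}(iii) and~\ref{props}(c), the total multiplicity of $e_a$ in $\bar s$ is
\begin{equation}\label{flow}
f_a=-r(w_1+\dots+w_a)+\tO(\sqrt r)=\frac rg\big(q_a+O(1/\log n)\big).
\end{equation}

Let $\mathbf o=(\E_\mu o_a(s))_{a\in P}$. By reflection invariance, $\langle\mathbf o,w\rangle=-\frac12\E_\mu w(s)=-r/2+O(1)$. Define
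$$\ell(x)=\frac{\langle\mathbf o,\xi(x)^\perp\rangle}{\nu},\qquad\beta=\frac{r^2-2|\mathbf o|^2}{4(k-1)\nu}=-\frac{(m^2-4)r^2}{20(k-1)\nu}+o(1).$$
The last equality uses \eqref{flow} and $\sum q_a^2=g^2(m^2+1)/10$. Let $x$ be typical and $|s-\bar s|=\tO(\sqrt r)$. Taking logarithms in \eqref{deg} gives
$$\log\frac{\deg(x,s)}{\kappa(s)}=\frac1\nu\Big(\langle\mathbf o,\xi(x)\rangle+\frac{k-2}{2(k-1)}r\langle\mathbf o,w\rangle-\frac{|\mathbf o|^2}{2(k-1)}\Big)+o(1),$$
which rearranges to
\begin{equation}\label{fine}
\deg(x,s)=(1+o(1))\kappa(s)\tau(x)e^{\ell(x)+\beta}.
\end{equation}

The factor $e^{\ell(x)}$ fluctuates between typical points. We compensate by using different distributions in different regions. Let $\psi_y$ be given by \eqref{psi} with this $\ell$. The functions $\frac{\log n}{\sqrt{2\pi}}\psi_y$ integrate to $1$ over $y$. Also, $\frac{\log n}{\sqrt{2\pi}}\bar\psi_y$ is the density of a centered Gaussian $Y$ with variance $|\mathbf o^\perp|^2/\nu+\log^{-2}n=O(1)$. Typical points have $\ell(x)=O(\sqrt{\log n})$. So, with negligible error, we restrict $y$ and $Y$ from now on to absolute value at most $\log^{2/3}n$.

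\begin{lemma}\label{vary}
Suppose that the distributions $\mu_y$ are admissible, uniformly in $y$, and that $\mu_y(s)\leq\gamma e^y\kappa(s)/\lambda$ with $\gamma=\Theta(1)$. If $|\F|=S(r)+\tO(n^{-1/4}N)$, then
$$(1+o(1))\,c_k(\F)\geq\gamma^{-1}e^\beta\lambda N'\big(\E\,\E_{\mu_Y}(r-w(s))-O(n^{-c})\big).$$
\end{lemma}
\begin{proof}
Apply Proposition~\ref{key} to $\mu_y$ and $\psi_y$, multiply by $\frac{\log n}{\sqrt{2\pi}}$, and integrate over $y$. Up to the error term, the first two sums become $|\F|$ and $S(r)$. We have $\frac{\log n}{\sqrt{2\pi}}\int\psi_y(x)e^{y-\ell(x)}dy=1+o(1)$. So by \eqref{fine} each chain is counted with coefficient at most $(1+o(1))\gamma e^{-\beta}/\lambda$.
\end{proof}

\subsection{The case $m=3$}

\begin{proof}[Proof of Theorem~\ref{three}]
We may assume $d\geq k-1$, since otherwise centered families contain no $k$-chain. Put $r=g(d+\delta)$. By \eqref{layers}, $M=S(r)+\tO(n^{-1/4}N)$. The condition $w_{4-a}=-w_a$ forces $w=w^*$. Let $D_j$ be the sum of $\kappa(s)$ over $w(s)=gj$. By \eqref{add}, $D_{j+1}\geq n^{0.4}D_j$ for $j\leq d$.

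Let $y_\delta$ be the $\delta$-quantile of $Y$. We show that $c_k([3]^n,M)$ and the number of $k$-chains in the best centered family are both
\begin{equation}\label{threeformula}
(1+o(1))\,gN'D_de^\beta\,\E\big(e^Y\mathbf 1_{Y\leq y_\delta}\big).
\end{equation}
If $r$ is not large, this is to be read as $(1+o(1))gND_d\delta$.

For the upper bound we may assume, after reflecting, that the partial layer is the lowest one. This layer has $(1+o(1))gN'$ points, and $\tau=1+o(1)$ on it. If $r$ is large, take the points of the layer with the smallest $\ell$. By \eqref{stirling}, $\ell$ is asymptotically distributed on the layer as $Y$, with bounded exponential moments. If $r$ is not large, take any points.

By \eqref{fine}, respectively \eqref{crude}, the chains with typical bottom and $w(s)=gd$ are counted by \eqref{threeformula}. Those with typical bottom and $w(s)=g(d-j)$ number at most $(j+1)Nn^{o(1)}D_{d-j}$, and the sum over $j\geq1$ is $o(ND_d)$. Atypical bottoms contribute $o(ND_d)$ by \eqref{atyp}.

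If $r$ is not large, the lower bound follows from Theorem~\ref{formula}(i), applied at $r-o(1)$. So let $r$ be large. Since $c_k([3]^n,M)$ is monotone in $M$ and \eqref{threeformula} is uniformly continuous in $\delta$, we may assume that $\delta$ is bounded away from $1$. Then $y_\delta=O(1)$ and $\lambda=(1+o(1))D_d$.

For $j\in\{d,d+1\}$, let $\pi_j$ be the distribution proportional to $\kappa$ on the usual shapes with $w(s)=gj$. It is invariant under reflection, so its mean displacement is parallel to $w$, and it is admissible. Put
$$\mu_y=\alpha\pi_d+(1-\alpha)\pi_{d+1},\qquad\alpha=\min(1,e^{y-y_\delta}).$$
By Lemma~\ref{props}(c) and $D_{d+1}\geq n^{0.4}D_d$, Lemma~\ref{vary} applies with $\gamma=(1+o(1))e^{-y_\delta}$. Finally $\E_{\mu_y}(r-w(s))=g(\delta-1+\alpha)$. Its mean at $y=Y$ is $ge^{-y_\delta}\E(e^Y\mathbf 1_{Y\leq y_\delta})$, which gives \eqref{threeformula}.
\end{proof}

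\subsection{The case $m\geq4$}

Now let $m\geq4$ and $c\sqrt n/\log n\leq r\leq C\sqrt n$. Put $u_a=\log((k-1)\nu/f_a)$ and $\theta=u_1/w(e_1)=\Theta(\log n)$. Add to one step of $s^*$ a number $j=\pm\lceil\sqrt r\rceil$ of copies of $e_a$, and $-\lceil jw(e_a)/w(e_1)\rceil$ copies of $e_1$. This does not increase $w(s^*)$, and it changes $\log\kappa$ by $j(u_a-\theta w(e_a))+\tO(1)$. By the maximality of $s^*$,
\begin{equation}\label{theta}
u_a=\theta w(e_a)+\tO(r^{-1/2}).
\end{equation}
Let $z$ be an integer combination of short moves with $|z|=\tO(1)$, and write $s+z$ for the result of adding it to one step of $s$. If $|s-\bar s|=\tO(\sqrt r)$, then \eqref{theta} gives
\begin{equation}\label{shift}
\kappa(s+z)=(1+o(1))e^{\theta w(z)}\kappa(s).
\end{equation}

For fixed $\eta\in(0,1]$, call $r$ \emph{$\eta$-fine} if some $z$ with $|z|\leq\log^2n$ has $1/\log n\leq\theta w(z)\leq\eta$. For $z_0=e_1-e_2$ we have
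$$\Delta:=\theta w(z_0)=\log\frac{q_2}{q_1}+o(1),\qquad\frac43\leq\frac{q_2}{q_1}=\frac{2(m-2)}{m-1}<2.$$
So every $r$ is $1$-fine. Subtracting $z_0$ from the usual shapes with $w(s)\leq r$ also shows that $\Lambda\geq c\lambda/\theta$.

Suppose that $r$ is $\eta$-fine, with witness $z$, and that $|y|=O(\log n)$. Choose a multiple $z'$ of $z$ with $y\leq\theta w(z')\leq y+\eta$. Comparing each usual $s$ with $s-z'$ by \eqref{shift}, and using Lemma~\ref{props}(c), we get
\begin{equation}\label{growth}
\Lambda(r+y/\theta,w)\leq e^{y+\eta+o(1)}\Lambda.
\end{equation}

\begin{prop}\label{finecase}
If $r$ is $\eta$-fine and $M=S(r)$, then $c_k([m]^n,M)=e^{O(\eta)+o(1)}e^\beta N'\Lambda$.
\end{prop}
\begin{proof}
Let $z$ be the witness. For the lower bound, choose a multiple $z_y$ of $z$ with $-y-\eta\leq\theta w(z_y)\leq-y$. Obtain $\mu_y$ from $\mu^\circ$ by adding $z_y$ to a uniformly random step. This distribution is admissible, as $r\geq c\sqrt n/\log n$. By \eqref{shift}, Lemma~\ref{vary} applies with $\gamma=e^{\eta+o(1)}$. Since $\E Y=0$, the mean of $\E_{\mu_Y}(r-w(s))$ is at least $(1-o(1))\Lambda/\lambda$. This is much larger than $n^{-c}$, and the lower bound follows.

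For the upper bound we use the region between two nearly parallel hyperplanes. Let $C_2$ be a large constant. For $|a|\leq\log^2n$, let $\G_a$ consist of the typical $x$ with
$$w(x)>a-r/2\qquad\text{and}\qquad w(x)+\ell(x)/\theta\leq a+r/2+C_2\eta/\theta.$$

We first show that $|\G_a|\geq M$. The form $w+\ell/\theta$ is $1+O(1/n)$ times a unit vector $w'=w+O(n^{-1/2})$. Let $\Phi(u)=|\{x:w'(x)\leq u\}|$, and let $u=O(\sqrt n)$. Apply Lemma~\ref{strip} to the multiples of $\partial z$, and use the monotonicity of $\Phi$ in between. This gives
$$\Phi(u+t)-\Phi(u)=t\rho_{w'}(u)+O(\eta N/\theta)\qquad\text{for }|t|\leq\log^2n.$$
Averaging over $t=-Z$ yields $\Phi(u)=\int_{-\infty}^u\rho_{w'}+O(\eta N/\theta)$. The same holds for $w$. By Lemma~\ref{edge}, $\rho_{w'}=\rho_w+\tO(N/n)$, and the tails beyond $\sqrt n\log n$ are negligible. Hence
$$|\G_a|\geq S(r)+C_2\eta N'/\theta-O(\eta N/\theta).$$
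As $N'=\Theta(N)$, this is at least $M$ if $C_2$ is large.

We now count chains, averaging over $a=-Z$ and ignoring the negligible event $|Z|>\log^2n$. All shapes in $\G_a$ have $w(s)\leq r+1$, so by Lemma~\ref{props}(c) only the usual ones matter. Along a chain of usual shape $s$, the value of $\ell$ changes by $o(1)$. So its bottom $x$ satisfies $\tau(x)=1+o(1)$ and $w(x)+Z\in I_{s,\ell(x)}$, where
$$I_{s,y}=\big(-r/2,\ r/2-w(s)+((C_2+1)\eta-y)/\theta\big].$$
Almost all of the integral of $\psi_y(x)$ comes from $|y-\ell(x)|\leq\eta$. Therefore
$$e^{\ell(x)}b_{I_{s,\ell(x)}}(w(x))\leq(1+o(1))\frac{\log n}{\sqrt{2\pi}}\int e^{y+\eta}\psi_y(x)b_{I_{s,y-\eta}}(w(x))\,dy.$$
The relevant points have $w(x)=-r/2+\tO(1)$. Sum over them using \eqref{stirling} and \eqref{poisson}, with the orthogonal projection in place of $\Pi$. Then sum over $s$ using \eqref{fine}. We find that the mean of $c_k(\G_a)$ is at most
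$$(1+o(1))e^\beta N'\,\E\Big(e^{Y+\eta}\Lambda\big(r+((C_2+2)\eta-Y)/\theta,\,w\big)\Big)+o(N\Lambda).$$
By \eqref{growth} this is at most $e^{O(\eta)+o(1)}e^\beta N'\Lambda$, so some $a$ gives the required family.
\end{proof}

\begin{lemma}\label{mostfine}
Fix $\eta$. If $m\geq6$ and $n$ is large, then every $r$ is $\eta$-fine. If $m\in\{4,5\}$, then $r$ is $\eta$-fine for all but $o(m^n)$ values of $M=S(r)$.
\end{lemma}
\begin{proof}
Let $m\geq6$. The numbers $\theta w(e_1-e_2)$ and $\theta w(e_1-e_3)$ tend to the logarithms of $\frac{2(m-2)}{m-1}$ and $\frac{3(m-3)}{m-1}$. It suffices to show that these logarithms have irrational ratio, since then a fixed integer combination of them lies in $(0,\eta)$.

If the ratio were rational, the two numerators in lowest terms would have the same prime factors. The first is divisible by $m-2$ and the second divides $3(m-3)$, so $m-2$ is a power of $3$. Then the first numerator equals $m-2$. But the second is divisible by $(m-3)/2>1$, which is coprime to $3$, a contradiction.

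For $m\in\{4,5\}$ we may assume $r=\Theta(\sqrt n)$, since $r\leq\eps'\sqrt n$ accounts for only $O(\eps'm^n)$ values of $M$. By \eqref{flow}, $u_a=\log(n/r)+\gamma_a+O(1/\log n)$ for some constants $\gamma_a$. So by \eqref{theta},
$$w(e_a)/w(e_1)=1+2(\gamma_a-\gamma_1)/\log n+O(\log^{-2}n).$$
These ratios determine $w$ smoothly. Hence $\Delta=\log(1+w_2/w_1)+\tO(r^{-1/2})$ equals $\Delta_n+O(\log^{-2}n)$, where $\Delta_n$ does not depend on $r$. Consequently
$$\alpha:=u_1/\Delta=(\log(n/r)+\gamma_1)/\Delta_n+o(1).$$

By Dirichlet's theorem there are integers $i$ and $1\leq j\leq\lceil1/\eta\rceil$ with $|j\alpha-i|\leq\eta$. By the last display, $|j\alpha-i|\geq4/\log n$ unless $r$ lies in one of boundedly many intervals of length $o(\sqrt n)$. Since $\theta w(je_1-iz_0)=\Delta(j\alpha-i)$, one of $\pm(je_1-iz_0)$ is then a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
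Proposition~\ref{finecase} with $\eta=1$ gives the order of magnitude in (a). The asymptotic formula follows from Lemma~\ref{mostfine} on letting $\eta\to0$ slowly.

For (b), note that $r=gd+O(1)$ by \eqref{layers}. By (a) and Lemma~\ref{props}(c), the minimum is $m^n\kappa(s^*)$ up to a polynomial factor. By \eqref{flow},
$$h(s^*)=\frac rg\langle w,w^*\rangle+\tO(\sqrt r)=d+O(d/\log^2n),$$
and each step of $s^*$ contains $(q_a+o(1))d/(k-1)$ copies of $e_a$. Stirling's formula now gives $m^n\kappa(s^*)=e^{(H_m+o(1))d}X$.

A centered family contains $d$ full consecutive layers, and the lowest has $\Omega(N)$ typical points. Let $s$ consist of $d-1$ short moves, spread as evenly as possible over the $(k-1)(m-1)$ available entries. By \eqref{crude}, the family has at least $e^{-o(d)}m^n\kappa(s)=(m-1-o(1))^dX$ chains of shape $s$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The family $\G_0=\{x:-r_0/2<w^*(x)\leq r_0/2\}$ is $w^*$-centered and has no $k$-chain. Take a move $e$ with $w^*(e)=g$. Lemma~\ref{strip} with $v=(k-1)\partial e$ gives $|\G_0|=S(r_0)+\tO(n^{-1/4}N)$. So we are done if $|\F|<S(r_0+1/\nu)+n^{-c}N$.

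Otherwise take the largest $r\leq2\sqrt{n\log n}$ with $S(r)+n^{-c}N\leq|\F|$. Since $p^n-S(2\sqrt{n\log n})=O(p^n/n)$, we have $|\F|=S(r)+O(n^{-c}N)$. Call a bounded $u\geq0$ \emph{sufficient} if $r-u<r_0+1/\nu$ or $K^2\Lambda(r-u)\leq\Lambda(r)$. For such $u$, either $\G_0$ or Theorem~\ref{formula}(ii) at $r-u$ supplies a family $\G$, centered for some weight, with
$$c_k(\G)\leq N\Lambda(r)/K\leq c_k(\F),\qquad|\G|\geq|\F|-O\big(ue^{-r^2/8\nu}+n^{-c}\big)N.$$
As $K\leq n^{O(1)}$, Lemma~\ref{props}(b) shows that some $u=O(1)$ is always sufficient. If $r=O(\sqrt n/\log n)$ then $K=1+o(1)$, and the same lemma, applied at $r-u$, shows that some $u=o(1)$ is sufficient. This proves both claims about general $P$.

Now let $P=[m]$. Because of the factor $e^{-r^2/8\nu}$, it is enough to treat $\sqrt n/\log n\leq r\leq C\sqrt n$ for each fixed $C$. If $m\geq4$, then \eqref{growth} with $\eta=1$ shows that $u=(2+2\log K)/\theta=o(1)$ is sufficient. If $m=2$, apply Theorem~\ref{sam}.

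If $m=3$, fix a small $\eps>0$. After deleting $O(\eps N)$ points of $\F$, its size has the form in Theorem~\ref{three} with $\delta\geq2\eps$. Replacing $\delta$ by $\delta-\eps$ costs another $O(\eps N)$ points and multiplies \eqref{threeformula} by at most a constant less than $1$. The best centered family of this smaller size therefore has at most $c_k(\F)$ chains. Letting $\eps\to0$ finishes the proof. \qed

\section{Open problems}

Our results are asymptotic, and for $m=2$ they add nothing to Theorem~\ref{sam}. Although Theorem~\ref{main} covers every size, we have not determined the number of chains up to $1+o(1)$ for every size. The missing cases in grids are $M=(1-o(1))m^n$, the exceptional values in Theorem~\ref{four}(a), and sizes at which the answer is sensitive to a change of $o(N)$ in $M$.

\begin{problem}
Does the asymptotic formula of Theorem~\ref{four}(a) fail for some $M$ when $m\in\{4,5\}$?
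\end{problem}

\begin{problem}
Can the error term in Theorem~\ref{main} be made $o(N)$ for all $P$ and all $\F$?
\end{problem}

\begin{problem}
How close to $3^n$ can $M$ be in Theorem~\ref{three}?
\end{problem}

\end{document}
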